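\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\MMS}{\ensuremath{\mathsf{MMS}}}
\newcommand{\PO}{\ensuremath{\mathsf{PO}}}
\newcommand{\bg}{\ensuremath{\mathsf{BIG}}}
\newcommand{\sm}{\ensuremath{\mathsf{SMALL}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\poly}{poly}

\title{Indivisible Mixed Manna:\\ An FPTAS for MMS with Exact Pareto Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
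We study the division of indivisible goods and chores among $n$ additive agents, with fairness measured by the maximin share (\MMS) and efficiency by Pareto optimality (\PO). Let $\alpha^*$ be the best \MMS{} factor attainable in an instance $I$. Kulkarni, Mehta and Taki gave a PTAS that finds an $(\alpha^*-\eps)$-\MMS{} allocation that is \PO{} up to a factor $1+\gamma$. Its running time is exponential in $1/\eps^2$ and $1/\gamma^2$. It assumes that $n$ is constant, and that each agent's net value for all items is, in absolute value, at least a constant $\tau$ times her total for the goods or for the chores.

We remove the loss in efficiency and make the scheme fully polynomial. For every fixed $n$, we find an allocation that is $(\alpha^*-\eps)$-\MMS{} and \emph{exactly} \PO{} in deterministic time $2^{O(1/\tau)}\poly(|I|,1/\eps)$. To our knowledge, this is new even when all items are goods, or all are chores. The dependence on $\tau$ is optimal for every $n\ge3$ under the Exponential Time Hypothesis, and for unbounded $n$ the problem is NP-hard even for goods.

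Our main tool applies to paths in an acyclic network with a fixed number of additive objectives. It replaces any path by an exactly Pareto optimal one that is almost as good in every objective, although testing a given path for Pareto optimality is coNP-hard.
\end{abstract}

\section{Introduction}

An estate may contain both property and debts, and a team may have to share both equipment and duties. Such problems are modelled by a \emph{mixed manna}: a set $\M$ of $m$ indivisible items must be divided among a set $\N$ of $n$ agents, whose additive values for an item may have either sign. We want a division that is fair and wastes nothing. Appendix~\ref{sec:related} discusses the related work.

Our fairness benchmark is the \emph{maximin share} \cite{Bud}, the best value an agent can secure by forming $n$ bundles and receiving the worst. Our efficiency requirement is \emph{Pareto optimality}: no agent can be helped without hurting another. Maximin shares cannot always be met simultaneously \cite{KPW}, and in a mixed manna no positive fraction of them can be guaranteed \cite{KMT}. One therefore aims at $\alpha^*$, the best factor that the given instance admits.

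The strongest result we know for this problem is due to Kulkarni, Mehta and Taki \cite{KMT}. Write $v_i^+$ and $v_i^-$ for the total absolute values of agent $i$'s goods and chores. They assume that $n$ is constant and that, for a constant $\tau>0$,
\begin{equation}\label{eq:tau}
|v_i(\M)|\ge\tau\cdot\min\{v_i^+,v_i^-\}\qquad\text{for all }i\in\N .
\end{equation}
In time $2^{O(1/\min\{\eps^2,\gamma^2\})}\poly(m)$ they find an $(\alpha^*-\eps)$-\MMS{} allocation that is $\gamma$-\PO, meaning roughly that the agents cannot all gain a factor $1+\gamma$.

The error $\eps$ is unavoidable, since computing maximin shares is NP-hard. The error $\gamma$ may look unavoidable too, since testing \PO{} is coNP-hard even for two agents \cite{ABLLM}. But it is a real loss: a $\gamma$-\PO{} allocation may allow one agent to gain a great deal at no cost to the others.

\medskip\noindent\textbf{Question.} \emph{Can we find an $(\alpha^*-\eps)$-\MMS{} allocation that is exactly \PO, in time polynomial in the input length and $1/\eps$?}

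\medskip\noindent\textbf{Our Contribution.} We show that we can. For every fixed $n$, our algorithm finds such an allocation in time $2^{O(1/\tau)}\poly(|I|,1/\eps)$ (Theorem~\ref{thm:main}). This strengthens the theorem of \cite{KMT} in three ways: $(i)$ $\gamma$ is zero, $(ii)$ the dependence on $1/\eps$ is polynomial, and $(iii)$ the time remains polynomial for $\tau=\Omega(1/\log|I|)$. For a goods manna or a chores manna, \eqref{eq:tau} holds with $\tau=1$.

The remaining restrictions are necessary (Theorem~\ref{thm:hard}). The factor $2^{O(1/\tau)}$ is optimal, and $n$ must be bounded even for goods. The degree of our polynomial grows rapidly with $n$, whereas the dependence on $m$ in \cite{KMT} has a fixed degree. We show that some growth is unavoidable for a fully polynomial scheme, but we do not try to minimize it.

\medskip\noindent\textbf{Challenges.} The first difficulty is that an agent's share can be exponentially smaller than the goods and chores in her bundle, so rounding errors can exceed her entire entitlement. We build on two ideas of \cite{KMT}: enumerating the big items, and handing leftover chores to a sink of the envy graph. We refine the second so that the sink keeps her full proportional share. The number of big items is then independent of $\eps$.

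\emph{Certifying exact \PO.} The main difficulty is that Pareto optimality depends on every bit of the input. Maximizing a weighted sum of values is a certificate, but all such maximizers may be unfair. We instead exploit the freedom to choose \emph{where} on the Pareto frontier to stop. If the frontier bulges outward somewhere, we use the bulge to eliminate one dimension. If it does not, an exchange argument shows that a suitable smaller part of the frontier needs only few dynamic programming states. We move there, increase the precision, and repeat.

\medskip\noindent\textbf{Organization.} Section~\ref{sec:prelim} defines the problem. Section~\ref{sec:fptas} gives the FPTAS, using a theorem on paths that is proved in Section~\ref{sec:paths}. Two geometric arguments are deferred to Appendix~\ref{sec:missing}, and the lower bounds to Appendix~\ref{sec:hard}.

\section{Problem Definition and Notations}\label{sec:prelim}

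Agent $i$ values a bundle $X$ at $v_i(X)=\sum_{j\in X}v_{ij}$. After scaling, all $v_{ij}$ are integers, and $|I|$ is the binary length of the instance. We assume $n\ge2$, $m\ge 1$ and $0<\tau\le1$. An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $\M$, with empty bundles allowed. It \emph{meets} a vector $z$ if $v_i(A_i)\ge z_i$ for all $i$. It is \PO{} if no allocation is at least as good for every agent and better for one. The maximin share and the proportional share of agent $i$ are
\[
\mu_i=\max_A\min_k v_i(A_k)\qquad\text{and}\qquad p_i=v_i(\M)/n .
\]
Averaging gives $\mu_i\le p_i$. Condition \eqref{eq:tau} gives
\begin{equation}\label{eq:gross}
\textstyle\sum_j|v_{ij}|=|v_i(\M)|+2\min\{v_i^+,v_i^-\}\le 3n|p_i|/\tau .
\end{equation}

\begin{definition}[$\alpha$-\MMS{} allocation \cite{KMT}]
For $\alpha\in(0,1]$, an allocation $A$ is $\alpha$-\MMS{} if $v_i(A_i)\ge\min\{\alpha\mu_i,\mu_i/\alpha\}$ for all $i$. For $\alpha\le0$ every allocation counts as $\alpha$-\MMS. We write $\alpha^*$ for the largest $\alpha\in[0,1]$ that admits an $\alpha$-\MMS{} allocation.
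\end{definition}

A \emph{network} is an acyclic directed multigraph with a source and a sink, and $N$ denotes its number of vertices plus edges. A \emph{path} always runs from the source to the sink. Edge weights extend additively to paths. For vector weights $u$, a path $\pi$ is \emph{undominated} if no path $\pi'$ has $u(\pi')\ge u(\pi)$ and $u(\pi')\ne u(\pi)$.

\section{FPTAS for $\alpha$-\MMS{}+\PO}\label{sec:fptas}

In this section $n$ is fixed. We first state the limits on what can be achieved, and the tool that provides exact efficiency.

\medskip\noindent\textbf{Hardness of approximation.} Appendix~\ref{sec:hard} proves the following.

\begin{theorem}\label{thm:hard}
\begin{enumerate}
\item[(a)] Fix $n\ge3$ and $\eps<1$. Under the Exponential Time Hypothesis, no algorithm finds an $(\alpha^*-\eps)$-\MMS{} allocation in time $2^{o(1/\tau)}\poly(|I|)$, even for identical agents.
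\item[(b)] Fix $\eps<1/3$. If $n$ is part of the input, finding an $(\alpha^*-\eps)$-\MMS{}$+$\PO{} allocation of a goods manna is NP-hard.
\item[(c)] Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm finds an $(\alpha^*-\eps)$-\MMS{} allocation of a chores manna in time $f(n)(|I|/\eps)^{c}$ with $f$ computable and $c$ independent of $n$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Finding undominated paths.} Section~\ref{sec:paths} proves the following.

\begin{theorem}\label{thm:path}
Fix $n$. Suppose we are given a network with edge weights $u(e)\in\mathbb Z^n$, a path $\pi_0$, and rationals $\delta_i>0$ and $W\ge1$ with $|u_i(e)|\le W\delta_i$ for all $i$ and $e$. Then an undominated path $\pi$ with $u(\pi)\ge u(\pi_0)-\delta$ can be found in time polynomial in the input length and $W$.
\end{theorem}

\noindent\textbf{High-level Approach.} We encode allocations as paths. Theorem~\ref{thm:path} needs the edge weights to be polynomially bounded in terms of the error each agent can tolerate. To arrange this we fix a few items in advance, which we call a pattern. If a feasible pattern still has weights that are too large for some agent, we show how to double that agent's target, and with it her tolerance. When no such pattern remains, we apply the theorem.

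\subsection{\bg{} and \sm{} Items}

Let $q=\lceil12n^3/\tau\rceil$. For each agent, put into \bg{} her $q$ best items of positive value and her $q$ worst items of negative value, or all of them if there are fewer. Let $\sm=\M\setminus\bg$ and $h_i=\max(\{0\}\cup\{v_{ij}:j\in\sm\})$.

\begin{claim}\label{clm:small}
For every agent $i$ we have $|v_{ij}|\le|p_i|/(4n^2)$ for all $j\in\sm$, and $h_i\le|\mu_i|$.
\end{claim}
\begin{proof}
If $j\in\sm$ and $v_{ij}\neq0$, then $q$ items have absolute value at least $|v_{ij}|$, and \eqref{eq:gross} gives the first bound. If $p_i\le0$, then $h_i\le|p_i|\le|\mu_i|$. Now let $p_i>0$ and $h_i>0$. Among the $q$ best goods of $i$, the $n-1$ least valuable are each worth at least $h_i$, and by \eqref{eq:gross} they are together worth at most $p_i$. Make them singleton bundles. The remaining items are worth at least $(n-1)p_i\ge h_i$. Hence $\mu_i\ge h_i$.
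\end{proof}

\begin{definition}[Pattern]
A \emph{pattern} assigns all of \bg, and also assigns to each agent $i$ a set $E_i\subseteq\sm$ of at most $n^2$ items that she values negatively. Let $f_i$ be her value for everything assigned to her. Let $c_i=\min_{j\in E_i}|v_{ij}|$ if $|E_i|=n^2$, and $c_i=0$ otherwise. Unassigned items are \emph{free}. An allocation \emph{follows} the pattern if it extends the assignment and gives a free item $j$ to $i$ only when $v_{ij}\ge-c_i$.
\end{definition}

There are at most $n^{2nq}(m+1)^{n^3}=2^{O(1/\tau)}\poly(m)$ patterns. Every allocation follows one: let $E_i$ consist of the $n^2$ worst \sm{} chores in $i$'s bundle, or all of them if there are fewer.

\subsection{Repairing Rounding Errors}

\begin{lemma}\label{lem:repair}
Let $A$ follow a pattern, and let $L$ be a set of agents with $p_i>0$. In polynomial time we can find an allocation that gives at least $\min\{v_i(A_i)+c_i,\,p_i/2\}$ to each $i\in L$, and at least $\min\{v_i(A_i),\,p_i\}$ to each $i\notin L$.
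\end{lemma}
\begin{proof}
Call an agent a \emph{sink} if she holds one of her favorite bundles. Every other agent points to the owner of a favorite bundle. Rotate bundles along cycles until none remains, as in \cite{LMMS}. Every agent who moves becomes a sink, so the non-sinks hold their original bundles. A sink $k$ has value $p_k+\sigma_k$ with $\sigma_k\ge0$, and therefore values every bundle at least $p_k-(n-1)\sigma_k$.

Let $L'$ be the set of non-sinks $i\in L$ with $c_i>0$. All other agents already have the required value. For $i\in L'$, let $k(i)$ be the sink reached by following pointers from $i$.

\emph{Case 1: every $i\in L'$ has an item in $E_i$ that $k(i)$ values at least $-\sigma_{k(i)}/n$.} Move one such item from each $i$ to $k(i)$. Each $i\in L'$ gains at least $c_i$, and each sink $k$ keeps at least $p_k$.

\emph{Case 2: for some $i\in L'$, the sink $k=k(i)$ values every item of $E_i$ below $-\sigma_k/n$.} As $|E_i|=n^2$,
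\[
v_k(A_i\setminus E_i)\ge p_k-(n-1)\sigma_k+n\sigma_k\ge p_k .
\]
Give $A_i\setminus E_i$ to $k$. Give every other agent on the pointer path from $i$ to $k$ the bundle she points to, which is worth at least her proportional share. Agent $i$ also keeps $E_i$, and takes one item of $E_{i'}$ from each $i'\in L'$ off the path. Each such $i'$ gains at least $c_{i'}$. Agent $i$ has at most $2n^2$ extra \sm{} items, so by Claim~\ref{clm:small} her value is at least $p_i/2$.
\end{proof}

We work with a vector $z$ of targets and a vector $s$ of scales. The pair $(z,s)$ is \emph{admissible} if
\[
s_i\ge\max\{h_i,1,-p_i\}\quad\text{and}\quad-2s_i\le z_i\le\min\{p_i,s_i\}\qquad\text{for all }i.
\]
Agent $i$ is \emph{low} if $p_i>4s_i$. Every other agent has $|p_i|\le4s_i$. A pattern is \emph{wild} for a low agent $i$ if $c_i>5s_i$ or $f_i>(5m+2)s_i$. It is \emph{tame} if it is wild for no low agent.

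\begin{lemma}\label{lem:test}
Given an admissible $(z,s)$, a pattern, and $\xi\in(0,1/10]$, a procedure \textsc{Test} does one of the following in time polynomial in its input and $1/\xi$. It \emph{rejects}, in which case no allocation following the pattern meets $z$. Or it returns an allocation that meets $z-\xi s$ and gives at least $2s_i$ to every low agent $i$ for whom the pattern is wild.
\end{lemma}
\begin{proof}
The free items that $i$ may receive have values in $[-c_i,h_i]$. Round these up to multiples of $\xi\max\{s_i,c_i\}/m$. There are $O(m^2/\xi)^n$ possible vectors of rounded totals, and dynamic programming finds those that are attainable. If none of them, added to $f$, is at least $z$, reject. Otherwise we obtain $A$ following the pattern with $v_i(A_i)\ge z_i-\xi\max\{s_i,c_i\}$. Apply Lemma~\ref{lem:repair} with $L$ the set of low agents.

An agent who is not low has $c_i\le s_i$ by Claim~\ref{clm:small}, and $z_i\le p_i$. So she gets at least $z_i-\xi s_i$. For a low agent we have $p_i/2>2s_i\ge z_i$ and
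\[
v_i(A_i)+c_i\ \ge\ \max\{z_i-\xi s_i+(1-\xi)c_i,\ f_i-mc_i\}.
\]
So she too gets at least $z_i-\xi s_i$. If $c_i>5s_i$, the first term of the maximum exceeds $2s_i$. If $c_i\le5s_i$ and $f_i>(5m+2)s_i$, the second does.
\end{proof}

\subsection{Meeting Given Targets with a \PO{} Allocation}

\begin{algorithm}[ht]
\caption{A \PO{} allocation that nearly meets the targets $z^0$}\label{alg:target}
\DontPrintSemicolon
$z\gets z^0$;\quad $s_i\gets\max\{|z_i^0|,h_i,1\}$;\quad $T\gets n\lceil\log_2(2+\max_i|p_i|)\rceil$;\quad $\xi\gets\eps/(10T)$\;
Run \textsc{Test} with $(z,s)$ on every pattern. If all are rejected, \textbf{reject}\;
$A\gets$ any returned allocation;\quad $z\gets z-\xi s$\;
\While{\textsc{Test} with $(z-\xi s,s)$ accepts a pattern that is wild for some low agent $i$}{
$A\gets$ the returned allocation;\quad $z\gets z-2\xi s$\;
$s_i\gets2s_i$;\quad $z_i\gets s_i$\;}
Apply Theorem~\ref{thm:path} to $A$ in the network of tame patterns, with $\delta=\xi s$, and return the result\;
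\end{algorithm}

\begin{lemma}\label{lem:target}
Let $z^0\le p$ be rational and $\eps\in(0,1]$. Algorithm~\ref{alg:target} rejects only if no allocation meets $z^0$. Otherwise it returns a \PO{} allocation that gives each agent $i$ at least $z_i^0-\eps\max\{|z^0_i|,h_i,1\}$. Its running time is $2^{O(1/\tau)}$ times a polynomial in the input length and $1/\eps$.
\end{lemma}
\begin{proof}
A scale $s_i\ge1$ is doubled only while $4s_i<p_i$, so there are at most $T$ iterations. Also $(2T+2)\xi\le2\eps/5$. It follows that every pair passed to \textsc{Test} is admissible. By Lemma~\ref{lem:test}, rejection is correct, and $A$ meets $z$ whenever the loop condition is evaluated.

When the loop ends, an allocation that meets $z-\xi s$ can follow only tame patterns. Such a pattern also has $f_i\ge-(m+2)s_i$ for every low $i$, since the free items add at most $ms_i$. Build a network with one branch for each tame pattern that satisfies these inequalities. The first edge of a branch has weight $f$. It is followed by one layer of parallel edges for each free item $j$. This layer has an edge for each agent $i$ who may receive $j$, with weight $v_{ij}$ in coordinate $i$ and $0$ elsewhere.

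Every path describes an allocation, and every allocation that meets $z-\xi s$, including $A$, is described by a path. Edge weights in coordinate $i$ have absolute value at most $(5m+2)s_i$ if $i$ is low, and at most $12ns_i/\tau$ otherwise, by \eqref{eq:gross}. So Theorem~\ref{thm:path} applies with $W=(5m+2+12n/\tau)/\xi$, within the stated time. It returns an allocation $B$ that meets $z-\xi s$ and is undominated in the network. An allocation dominating $B$ would also meet $z-\xi s$, and so would be in the network. Hence $B$ is \PO.

Let $s^0$ be the initial scales. If $s_i$ was never doubled, then $v_i(B_i)\ge z_i^0-(2T+2)\xi s_i^0\ge z^0_i-\eps s_i^0$. Otherwise $v_i(B_i)\ge(1-(2T+1)\xi)s_i\ge s_i/2\ge s_i^0\ge z_i^0$.
\end{proof}

\subsection{FPTAS for the Best $\alpha$}

\begin{theorem}\label{thm:main}
Fix $n$. Given an instance $I$ satisfying \eqref{eq:tau} and $\eps\in(0,1]$, an allocation that is $(\alpha^*-\eps)$-\MMS{} and \PO{} can be found in deterministic time $2^{O(1/\tau)}\poly(|I|,1/\eps)$.
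\end{theorem}
\begin{proof}
Let $\eps'=1/\lceil3/\eps\rceil$. We always run Algorithm~\ref{alg:target} with error $\eps'$.

To estimate $\mu_i$, run it on $n$ copies of agent $i$ with a common integer target $t$ between $-\sum_j|v_{ij}|$ and $\lfloor p_i\rfloor$. Every $t\le\mu_i$ is accepted. Binary search finds an accepted $t$ such that $t+1$ is rejected or out of range, so $t\ge\mu_i$. Let $\tilde\mu_i\le\mu_i$ be the value of the worst bundle returned. The guarantee of Lemma~\ref{lem:target} is increasing in $t$, so Claim~\ref{clm:small} gives $\tilde\mu_i\ge\mu_i-\eps'\max\{|\mu_i|,1\}$. By integrality, $\tilde\mu_i\ge\mu_i-\eps'|\mu_i|$.

Now try $\alpha=1,1-\eps',\dots,\eps'$ with targets $z_i^0=\min\{\alpha\tilde\mu_i,\tilde\mu_i/\alpha\}\le p_i$, and return the first allocation found. If none is found, give every item to an agent who values it most. In both cases the output is \PO, which suffices if $\alpha^*\le\eps$.

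Suppose $\alpha^*>\eps$. No $\alpha\le\alpha^*$ is rejected, so we stop at some $\alpha\ge\alpha^*-\eps'>2\eps'$. Apply Lemma~\ref{lem:target} and Claim~\ref{clm:small}. An agent with $\mu_i>0$ gets at least $\alpha(1-\eps')\mu_i-\eps'\mu_i\ge(\alpha-2\eps')\mu_i$. An agent with $\mu_i=0$ gets at least $-\eps'$, and hence at least $0$. An agent with $\mu_i<0$ gets at least $(1+\eps')^2\mu_i/\alpha\ge\mu_i/(\alpha-2\eps')$. Finally, $\alpha-2\eps'\ge\alpha^*-\eps$.
\end{proof}

\section{Finding Undominated Paths}\label{sec:paths}

The notation of this section is independent of Section~\ref{sec:fptas}. Give each edge of a network a \emph{position} $a(e)\in\mathbb Q^d$ and a \emph{height} $b(e)\in\mathbb Q$. A path is \emph{tight} if no path has exactly the same position and a greater height. Finding a tight path at a prescribed position is NP-hard, as it includes \textsc{Subset Sum}. We show that the problem becomes easy if we may choose a nearby position.

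\begin{theorem}\label{thm:tight}
Fix $d\ge0$. Given a network with $\|a(e)\|_\infty\le W$ for all $e$, where $W\ge1$, and a path $\pi_0$, we can find a tight path $\pi$ with $\|a(\pi)-a(\pi_0)\|_\infty\le1$ and $b(\pi)\ge b(\pi_0)$, in time polynomial in the input length and $W$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Put $a_i=u_i/\delta_i$ and $b=\sum_iu_i$. For each $i$ and each integer $k\ge0$ with $2^k\le(2NW+1)\delta_i$, append two parallel edges of height $0$. One has position $0$, and the other has $-2^k/\delta_i$ in coordinate $i$ and $0$ elsewhere. A path is now a pair $(\pi,s)$, where $s\ge0$ is a vector of discarded value. Every integer vector $0\le s\le(2NW+1)\delta$ is available.

Starting from $(\pi_0,0)$, Theorem~\ref{thm:tight} returns a tight $(\pi,s)$ with $u(\pi)-s\ge u(\pi_0)-\delta$. Suppose $\pi'$ dominates $\pi$. Then $s'=s+u(\pi')-u(\pi)$ satisfies $0\le s'\le u(\pi')-u(\pi_0)+\delta$, so it is available. But $(\pi',s')$ has the same position as $(\pi,s)$ and a greater height, a contradiction.
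\end{proof}

We prove Theorem~\ref{thm:tight} by induction on $d$. For $d=0$ a longest path suffices. From now on $d\ge1$, and the theorem holds for $d-1$.

We examine the paths whose positions lie in a window. Section~\ref{sec:ceiling} either reduces the dimension or shows that the highest of these paths follow a convex function. Section~\ref{sec:divide} divides the window into parts on which this function is much flatter. Section~\ref{sec:round} shows that different parts use disjoint dynamic programming states, so that we can continue in one part without the number of states blowing up.

Constants in $O(\cdot)$ depend only on $d$. We use a parameter $\theta>0$, sufficiently small in terms of $d$ and fixed in Section~\ref{sec:finish}, and we set
\[
\lambda=\theta^5,\qquad\eta=\lambda^4,\qquad\zeta=\eta^4 .
\]
All sets that we compute are \emph{polyhedral}, that is, finite Boolean combinations of rational halfspaces. In fixed dimension their arrangements, convex hulls, projections and volumes can be computed exactly in polynomial time by standard methods \cite{Ede}.

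\subsection{Windows and Cores}

A \emph{body} is a full-dimensional rational convex polytope $S\subset\mathbb R^d$. Let $\|\cdot\|_S$ be the norm with unit ball $S-S$. Define the \emph{core} $S^t=\{y:y+t(S-S)\subseteq S\}$, which is convex, and write $\osc_S\varphi=\max_S\varphi-\min_S\varphi$. We use three elementary facts.

\begin{enumerate}
\item[(G1)] $S^{t+t'}+t'(S-S)\subseteq S^t$. For $t<1/(d+1)$, we have $S^t-S^t\subseteq(1-2t)(S-S)$, and $S^t$ contains a translate of $(1-(d+1)t)S$. The last statement holds because $-S\subseteq dS$ when the centroid is the origin.
\item[(G2)] If $X$ is convex and a convex function varies by at most $h$ on $X+t(S-S)$, then it is $(h/t)$-Lipschitz on $X$ in $\|\cdot\|_S$. If $\varphi$ is affine and $y\in S^t$, then $\osc_S\varphi\le(\varphi(y)-\min_S\varphi)/t$.
\item[(G3)] Take as a basis the edges $e_1,\dots,e_d$ at one vertex of a largest simplex spanned by vertices of $S$. By maximality, a translate of $S$ lies in $[-1,1]^d$. In these coordinates $\frac12\|z\|_\infty\le\|z\|_S\le\|z\|_1$ and $1/d!\le\vol S\le2^d$.
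\end{enumerate}

A path is \emph{over} a set if its position lies in that set. A \emph{window} is a triple $(S,\ell,\Lambda)$ consisting of a body, an affine function and a positive number. To \emph{normalize} it, replace $b$ by $(b-\ell(a))/\Lambda$. This is again additive over edges, with the constant term placed on the edges leaving the source, and the tight paths are unchanged. Inside a window, heights are normalized and distances are measured in $\|\cdot\|_S$, unless we say otherwise.

A path is \emph{live} if it is over $S$ and has height at least $-1$. An \emph{index} of the window lists, for each vertex $v$, a finite set $P_v$ with the following property. For every live path through $v$, the position of its prefix up to $v$ is within distance $1$ of $P_v$.

An index supports dynamic programming. In the basis of (G3), round each $a(e)$ to a point $\tilde a(e)$ of the lattice $\mathcal L=\frac{\zeta}{dN}\mathbb Z^d$, with error at most $\zeta/N$. The \emph{label} of a path or prefix is the sum of its rounded vectors, and is within $\zeta$ of its position. The \emph{lifted network} has a vertex $(v,p)$ for each $p\in\mathcal L$ within distance $2$ of $P_v$. Each edge $e=vv'$ gives edges from $(v,p)$ to $(v',p+\tilde a(e))$. A path is \emph{lifted} if it can be traced in this network starting from $(\mathrm{source},0)$. Every live path is lifted. The lifted network has size polynomial in $N$, $1/\theta$ and the size of the index.

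\subsection{A Convex Ceiling or a Lower Dimension}\label{sec:ceiling}

\begin{lemma}\label{lem:ceiling}
Suppose we are given a window and an index, and every path over $S$ has height at most $2$. In time polynomial in the length of these data and $1/\theta$, we can find either a live tight path, or a convex piecewise linear function $g:S^\theta\to[-1,2]$ such that:
\begin{enumerate}
\item[(a)] every path $\pi$ over $S^\theta$ has $b(\pi)\le g(a(\pi))+\eta$;
\item[(b)] for every $y\in S^\theta$ with $g(y)>-1$, we can find a path $\pi$ with $\|a(\pi)-y\|\le\eta$ and $b(\pi)\ge g(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa=6/\eta$ and $\delta=\eta/(2d)$. Let $X$ be the set of labels of lifted paths that lie in $S^{\theta/4}$. For $x\in X$ compute a highest lifted path $\pi_x$ with label $x$. It is over $S$, so $b(\pi_x)\le2$. Define
\[
F(y)=\max\Big\{-1,\ \max_{x\in X}\big(b(\pi_x)-\kappa\|y-x\|\big)\Big\}.
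\]
This function is piecewise linear and $\kappa$-Lipschitz, with values in $[-1,2]$. If $F(y)>-1$, the maximizing $x$ has $\|y-x\|\le\eta/2$. Since live paths are lifted,
\begin{equation}\label{eq:F}
b(\pi)\le F(a(\pi))+\kappa\zeta\qquad\text{for every path $\pi$ over }S^{\theta/3}.
\end{equation}
Let $g$ be the lower convex envelope of $F$ on $S^\theta$. If $F\le g+d\delta$ on $S^\theta$, then (a) follows from \eqref{eq:F}, and (b) follows from $g\le F$.

Otherwise some point is a convex combination of at most $d+1$ points of $S^\theta$ at which Jensen's inequality for $F$ fails by more than $d\delta$. Merge these points one at a time. One of the at most $d$ merges gives $y=(1-t)y_-+ty_+$ with $y_\pm\in S^\theta$ and
\[
F(y)>(1-t)F(y_-)+tF(y_+)+\delta .
\]
Let $x\in X$ attain $F(y)$, and put $x_\pm=y_\pm+x-y\in S^{\theta/2}$ and $z=x_+-x_-$. The Lipschitz property gives $\|z\|\ge\delta/\kappa$ and
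\begin{equation}\label{eq:bulge}
b(\pi_x)=F(y)+\kappa\|y-x\|>(1-t)F(x_-)+tF(x_+)+\delta .
\end{equation}

We now project along $z$. In the basis of (G3), choose $k$ with $|z_k|$ largest, and define the affine maps
\[
s(u)=\frac{(u-x_-)_k}{z_k},\qquad Q(u)=u-x_--s(u)z,\qquad\psi(u)=(1-s(u))F(x_-)+s(u)F(x_+).
\]
The maps $u\mapsto s(u)z$ and $Q$ are $O(1)$-Lipschitz. The $k$th coordinate of $Q$ is zero, and $Q(x)=0$. The function $\psi$ is $O(\eta^{-2})$-Lipschitz, so it changes by $O(\eta^2)$ over a distance $O(\zeta)$.

Form a network $G'$ from the lifted network by joining $(\mathrm{sink},x')$ to a new sink for each $x'\in X$ with $s(x')\in[0,1]$. Give a path the $(d-1)$-dimensional position $Q(a(\pi))/\zeta$ and the height $b'(\pi)=b(\pi)-\psi(a(\pi))$. To realize these positions, give each copy of $e$ the linear part of $Q$ applied to $(a(e)-\tilde a(e))/\zeta$, and give the last edge $Q(x')/\zeta$. All entries are then $O(1/\zeta)$.

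The path $\pi_x$ lies in $G'$, and $b'(\pi_x)\ge\delta/2$ by \eqref{eq:bulge}. By induction we find a tight path $\pi$ of $G'$ with $b'(\pi)\ge\delta/2$ and $\|Q(a(\pi))\|=O(\zeta)$. Let $x'$ be its label. Then $a(\pi)$ is within $O(\zeta)$ of the point $x_-+s(x')z$ of the segment $[x_-,x_+]$, on which $\psi\ge-1$. So $\pi$ is over $S^{\theta/3}$ and is live.

Suppose a path $\pi'$ of the original network has the same position as $\pi$ and is higher. It is live, so it is lifted, with a label $x''\in X$ within $2\zeta$ of $x'$. As $\pi$ is tight in $G'$, we must have $s(x'')\notin[0,1]$. Thus $0$ or $1$ lies between $s(x')$ and $s(x'')$, and $a(\pi)$ is within $O(\zeta)$ of $x_-$ or $x_+$. At these two points $F=\psi$, so \eqref{eq:F} gives $b'(\pi)\le O(\eta^2)<\delta/2$. This contradiction shows that $\pi$ is tight.
\end{proof}

\subsection{Dividing a Window}\label{sec:divide}

The next lemma is purely geometric. It cuts the domain of a convex function into nearly flat parts, loses little volume, and ensures that the function bends noticeably between any two parts. Its proof, in Appendix~\ref{sec:missing}, groups points according to their slopes.

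\begin{lemma}\label{lem:divide}
Let $g$ be convex and piecewise linear on a body $R$, and let $U\subseteq R$ be polyhedral. In time polynomial in the length of the data and $1/\theta$, we can select affine pieces $\ell_j$ of $g$ such that each body $\Sigma_j=\{y\in R:g(y)\le\ell_j(y)+\lambda\}$ meets $U$ and the following holds. Given any bodies $S_j$ with $\Sigma_j^{3\theta}\subseteq S_j\subseteq\Sigma_j^{2\theta}$, we can compute in polynomial time polyhedral sets $U_j\subseteq V_j\subseteq S_j$ with $U_j\subseteq S_j^{3\theta}$ such that:
\begin{enumerate}
\item[(a)] if a body $X\subseteq S_j$ meets $U_j$, and $g$ is within $8\lambda^2$ of an affine function on $X$, then $X^\theta\subseteq V_j$;
\item[(b)] if $y\in V_i$, $y'\in V_j$ and $i\ne j$, then $g(y)+g(y')-2g\big(\frac{y+y'}2\big)>24\lambda^2$;
\item[(c)] $\sum_j\vol U_j\ge\vol U-C_0\theta\vol\big(\bigcup_j\Sigma_j^\theta\big)$, where $C_0$ depends only on $d$.
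\end{enumerate}
\end{lemma}

\subsection{Passing to a Smaller Window}\label{sec:round}

For a path $\pi$ through $v$, let $D_v(\pi)$ be the position of its prefix up to $v$ \emph{minus} the position of its suffix from $v$. If two paths $\pi,\pi'$ through $v$ exchange suffixes, their total height is preserved, and the new paths have positions
\begin{equation}\label{eq:cross}
\frac{a(\pi)+a(\pi')}2\ \pm\ \frac{D_v(\pi)-D_v(\pi')}2 .
\end{equation}
So two high paths with nearly equal $D_v$ produce a high path near their midpoint. This cannot happen if the ceiling bends between them. We use the volume occupied by the vectors $D_v$ to bound the size of the index.

\begin{definition}[State]
A \emph{state} consists of a window $(S,\ell,\Lambda)$ with an index, a convex function $\hat g:S\to[-\frac12,\frac32]$, polyhedral sets $U\subseteq S^{3\theta}$ and $V\subseteq S$, and for each vertex $v$ a polyhedral set $\D_v$ with a list of unit balls covering it. A path is \emph{owned} if it is over $V$ and has $b\ge\hat g(a)-10\lambda$. We require:
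\begin{enumerate}
\item[(I1)] Every path over $S$ has $b\le\hat g(a)+\lambda$. For each $y\in S^\theta$ we can find a path with $\|a-y\|\le\theta\lambda$ and $b\ge\hat g(a)-\lambda$.
\item[(I2)] If a body $X\subseteq S$ meets $U$, and $\hat g$ is within $8\lambda$ of an affine function on $X$, then $X^\theta\subseteq V$.
\item[(I3)] For every owned path $\pi$ through $v$, the ball of radius $\eta$ around $D_v(\pi)$ lies in $\D_v$.
\end{enumerate}
The \emph{density} of the state is $\rho=\vol U\big/\big(\vol V+\sum_v\vol\D_v\big)$.
\end{definition}

Note that owned paths are live.

\begin{lemma}\label{lem:round}
Given a state of density $\rho>C_0\theta$, we can find either a live tight path, or a new state of density at least $\rho-C_0\theta$. The new window has $\lambda\Lambda$ in place of $\Lambda$, and its live paths are live in the old window. The time is polynomial in the length of the data and $1/\theta$.

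Each new covering list has size at most $\poly(N,1/\theta)/\rho$. Each set of the new index is at most $O(\lambda^{-2d})$ times as large as the corresponding old covering list.
\end{lemma}
\begin{proof}
By (I1), Lemma~\ref{lem:ceiling} applies, and we may assume it returns a function $g$. Let $R=S^{3\theta}$. By (G2), $g$ is $(3/\theta)$-Lipschitz and $\hat g$ is $(2/\theta)$-Lipschitz on $S^{2\theta}$. All heights and distances below are those of the old window.

\emph{Step 1: $|g-\hat g|\le7\lambda$ on $R$.} For $y\in R$, the path given by (I1) and Lemma~\ref{lem:ceiling}(a) yield
\[
g(y)\ge g(a)-3\lambda\ge b-\eta-3\lambda\ge\hat g(a)-5\lambda\ge\hat g(y)-7\lambda>-1 .
\]
The path given by Lemma~\ref{lem:ceiling}(b) then yields $g(y)\le b\le\hat g(a)+\lambda\le\hat g(y)+2\lambda$.

\emph{Step 2: the candidate states.} Apply Lemma~\ref{lem:divide} to $g$, $R$ and $U$. On $\Sigma_j$ we have $|\hat g-\ell_j|\le8\lambda$, so (I2) gives
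\begin{equation}\label{eq:inV}
S_j\subseteq\Sigma_j^\theta\subseteq V .
\end{equation}
The function $g-\ell_j$ is $(6/\theta)$-Lipschitz on $R$ and vanishes somewhere. So $\Sigma_j$ contains a translate of $(\lambda\theta/6)R$. With (G1) and $S_j\subseteq S^{3\theta}$, this gives
\begin{equation}\label{eq:norms}
\lambda^2(S-S)\subseteq S_j-S_j\subseteq(1-6\theta)(S-S).
\end{equation}
Let $\tilde\ell_j$ be an affine function within $\lambda/2$ of $\ell_j$ on $S_j$. The freedom in $S_j$ and $\tilde\ell_j$ is used only to keep numbers short. Candidate $j$ has the window $(S_j,\tilde\ell_j,\lambda)$, the function $(g-\tilde\ell_j)/\lambda$, and the sets $U_j$ and $V_j$.

Its property (I2) is Lemma~\ref{lem:divide}(a). The first part of (I1) holds because $\eta\le\lambda^2$. For the second part, the path of Lemma~\ref{lem:ceiling}(b) is within $S_j$-distance $\eta/\lambda^2\le\theta\lambda$ of $y$, and has $b\ge g(y)\ge g(a)-\lambda^2$.

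A path that is live for candidate $j$ is over $V$ by \eqref{eq:inV}, and has $b\ge\ell_j(a)-\frac32\lambda\ge\hat g(a)-10\lambda$. So it is owned in the old state. In particular it is live there, and lifted.

\emph{Step 3: the sets $\D_{j,v}$.} For each lifted vertex $(v,p)$ and label $x$, compute a highest lifted path through $(v,p)$ with label $x$, if one exists. Call it the \emph{witness} of $(v,p,x)$. \emph{Mark} the triple for $j$ if $x$ is within $\zeta$ of a point of $V_j$ and the witness has $b\ge g(x)-11\lambda^2$. Let $\D_{j,v}$ be the union of the balls of radius $\eta-\zeta$ around $2p-x$, over all triples $(v,p,x)$ marked for $j$.

Every lifted path $\pi$ through $(v,p)$ with label $x$ satisfies
\begin{equation}\label{eq:Derr}
\|D_v(\pi)-(2p-x)\|\le\zeta ,
\end{equation}
since the difference is a signed sum of rounding errors. A path owned by candidate $j$ is over $V_j$ and has $b\ge g(a)-10\lambda^2$, so its triples are marked for $j$. By \eqref{eq:norms}, \eqref{eq:Derr} and $(1-6\theta)\eta+\zeta\le\eta-\zeta$, candidate $j$ satisfies (I3).

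The witness of a marked triple lies within $2\zeta$ of $V_j\subseteq\Sigma_j^{2\theta}$. By \eqref{eq:norms} it is over $\Sigma_j^\theta\subseteq V$. It has $b\ge g(a)-12\lambda^2$, so by Step 1 it is owned in the old state. Now \eqref{eq:Derr} and the old (I3) give $\D_{j,v}\subseteq\D_v$.

\emph{Step 4: disjointness.} Suppose $\D_{i,v}$ and $\D_{j,v}$ meet for some $i\ne j$. Then there are witnesses $\pi,\pi'$ through $v$ with $\|D_v(\pi)-D_v(\pi')\|\le2\eta$. Their positions are within $2\zeta$ of points $y\in V_i$ and $y'\in V_j$, and
\[
b(\pi)+b(\pi')\ge g(y)+g(y')-22\lambda^2-6\zeta/\theta .
\]
Exchange their suffixes. By \eqref{eq:cross}, both new paths lie within $2\eta$ of $\bar y=(y+y')/2\in R$. By Lemma~\ref{lem:ceiling}(a), each has height at most $g(\bar y)+\eta+6\eta/\theta$. Hence $g(y)+g(y')-2g(\bar y)\le23\lambda^2$, contradicting Lemma~\ref{lem:divide}(b).

The sets $V_j$ are also disjoint, by Lemma~\ref{lem:divide}(b) with $y=y'$. Therefore
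\[
\sum_j\Big(\vol V_j+\sum_v\vol\D_{j,v}\Big)\le\vol V+\sum_v\vol\D_v .
\]
By Lemma~\ref{lem:divide}(c) and \eqref{eq:inV}, $\sum_j\vol U_j\ge\vol U-C_0\theta\vol V$. So some candidate $j$ has density at least $\rho-C_0\theta$. We compute all the volumes and choose such a $j$.

\emph{Step 5: the lists.} The balls forming $\D_{j,v}$ have centers in $\mathcal L$. Each contains the lattice cell at its center, whose volume is at least $(\zeta/(2dN))^d\vol S$. Since $\vol\D_{j,v}\le\vol\D_v\le(\vol S)/\rho$, there are at most $(2dN/\zeta)^d/\rho$ distinct centers. By \eqref{eq:norms}, a unit ball of $\|\cdot\|_S$ can be covered by $O(\lambda^{-2d})$ unit balls of $\|\cdot\|_{S_j}$. This gives the new covering lists.

For the new index, cover the old set $\D_v$ by unit balls of $\|\cdot\|_{S_j}$ in the same way, and fix $y_0\in S_j$. Let $P_v$ consist of the points $(c+y_0)/2$, where $c$ ranges over the centers. A path through $v$ that is live in the new window is owned in the old state, so $D_v(\pi)\in\D_v$. Its prefix has position $(D_v(\pi)+a(\pi))/2$, which is within $S_j$-distance $1$ of $P_v$.
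\end{proof}

\subsection{The Algorithm}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Scale the original heights to integers. Put $c(\pi)=b(\pi)-b(\pi_0)+1$, so that $c(\pi)>0$ implies $b(\pi)\ge b(\pi_0)$. Let
\[
H=2+2\sum_e|b(e)|,\qquad T=\lceil\log_{5/4}H\rceil,\qquad r=\frac1{4T},\qquad\rho_0=\frac{(r/2)^d}{2(1+N(2NW+2)^d)} .
\]
Choose $\theta\le\rho_0/(2C_0T)$, small enough in terms of $d$, with $1/\theta$ a polynomially bounded integer.

\emph{The first window.} Start with $\pi_1=\pi_0$. Round all edge positions to multiples of $r/N$. Dynamic programming then finds a path within $\ell_\infty$-distance $3r$ of $a(\pi_1)$ that is at least as high as every path within distance $r$. If its $c$-value exceeds $\frac54c(\pi_1)$, make it the new $\pi_1$ and repeat. Since $c\le H$, there are at most $T$ moves.

Let $S_0$ be the cube of radius $r$ around the final $a(\pi_1)$. It lies within $\ell_\infty$-distance $1$ of $a(\pi_0)$. In the window $(S_0,b(\pi_1),c(\pi_1)/8)$, every path over $S_0$ has normalized height at most $2$. A grid in $[-NW,NW]^d$ is an index of polynomial size. Apply Lemma~\ref{lem:ceiling}. If it returns a live tight path, that path has $c>0$ and we are done.

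\emph{The first state.} Otherwise it returns $g$ with $g(a(\pi_1))\ge-\eta$. A subgradient at $a(\pi_1)$ determines an orthant at this point on which $g\ge-\eta$. Let $S$ be the cube of side $r/2$ in this orthant with a corner at $a(\pi_1)$. Take
\[
\text{the window }(S,b(\pi_1),c(\pi_1)/4),\quad\hat g=g/2,\quad U=S^{3\theta},\quad V=S,\quad\D_v=[-NW-1,NW+1]^d,
\]
with grids as the index and the covering lists. Property (I1) follows from Lemma~\ref{lem:ceiling} and (G2), and (I2) and (I3) are immediate. The density is at least $\rho_0$. Every live path is over $S_0$ and has $c>0$.

\emph{The rounds.} Apply Lemma~\ref{lem:round} $T$ times, stopping if it finds a tight path. The density never falls below $\rho_0/2$. So all covering lists and indices are bounded by one polynomial, independent of the round. Appendix~\ref{sec:bits} shows the same for the encoding lengths.

After $T$ rounds, $\Lambda\le H\lambda^T\le1$ in the original units. Take a path $\pi$ given by (I1). It is live, and every path with the same position is higher by at most $2\lambda\Lambda<1$. Since heights are integers, $\pi$ is tight. In all cases the returned path is live in the first state, so it satisfies both required inequalities.
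\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABLLM} H. Aziz, P. Bir\'o, J. Lang, J. Lesca, J. Monnot. Efficient reallocation under additive and responsive preferences. \emph{Theoret. Comput. Sci.}, 2019.
\bibitem{AMS} H. Aziz, H. Moulin, F. Sandomirskiy. A polynomial-time algorithm for computing a Pareto optimal and almost proportional allocation. arXiv:1909.00740.
\bibitem{ARSW} H. Aziz, G. Rauchecker, G. Schryen, T. Walsh. Approximation algorithms for max-min share allocations of indivisible chores and goods. arXiv:1604.01435.
\bibitem{BL} I. B\'ar\'any, D. Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika}, 1988.
\bibitem{BHRTV} C. Bazgan, A. Herzel, S. Ruzika, C. Thielen, D. Vanderpooten. Approximating multiobjective optimization problems: How exact can you be? arXiv:2305.15142.
\bibitem{BV} R. Beier, B. V\"ocking. Typical properties of winners and losers in discrete optimization. \emph{SIAM J. Comput.}, 2006.
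\bibitem{Bud} E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{J. Political Economy}, 2011.
\bibitem{CKR} G. Calinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 2005.
\bibitem{EPS} S. Ebadian, D. Peters, N. Shah. How to fairly allocate easy and difficult chores. arXiv:2110.11285.
\bibitem{Ede} H. Edelsbrunner. \emph{Algorithms in Combinatorial Geometry}. Springer, 1987.
\bibitem{FG} U. Feige, V. Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051.
\bibitem{GJ} M. Garey, D. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GS} S. Gupta, S. Seetharaman. The existence of maximin share allocations is $\Delta_2^P$-complete. arXiv:2609.15841.
\bibitem{HBRTV} A. Herzel, C. Bazgan, S. Ruzika, C. Thielen, D. Vanderpooten. One-exact approximate Pareto sets. \emph{J. Global Optim.}, 2021.
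\bibitem{HZ} X. Huang, S. Zhou. An FPTAS for 7/9-approximation to maximin share allocations. arXiv:2511.13056.
\bibitem{HU} D. Hyers, S. Ulam. Approximately convex functions. \emph{Proc. Amer. Math. Soc.}, 1952.
\bibitem{JKMS} K. Jansen, S. Kratsch, D. Marx, I. Schlotter. Bin packing with fixed number of bins revisited. \emph{J. Comput. Syst. Sci.}, 2013.
\bibitem{JLL} K. Jansen, F. Land, K. Land. Bounding the running time of algorithms for scheduling and packing problems. \emph{SIAM J. Discrete Math.}, 2016.
\bibitem{KMT} R. Kulkarni, R. Mehta, S. Taki. Indivisible mixed manna: On the computability of MMS+PO allocations. \emph{EC}, 2021. arXiv:2007.09133.
\bibitem{KMT2} R. Kulkarni, R. Mehta, S. Taki. On the PTAS for maximin shares in an indivisible mixed manna. \emph{AAAI}, 2021.
\bibitem{KPW} D. Kurokawa, A. Procaccia, J. Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{J. ACM}, 2018.
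\bibitem{LLTWZ} Z. Lin, S. Liu, B. Tao, X. Wu, Y. Zhang. $(1-\varepsilon)$-MMS allocations. arXiv:2611.33052.
\bibitem{LMMS} R. Lipton, E. Markakis, E. Mossel, A. Saberi. On approximately fair allocations of indivisible goods. \emph{EC}, 2004.
\bibitem{Min} G. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.}, 1962.
\bibitem{NR} T. T. Nguyen, J. Rothe. Approximate Pareto set for fair and efficient allocation: Few agent types or few resource types. \emph{IJCAI}, 2020.
\bibitem{PY} C. Papadimitriou, M. Yannakakis. On the approximability of trade-offs and optimal access of web sources. \emph{FOCS}, 2000.
\end{thebibliography}

\appendix
\section{Missing Proofs}\label{sec:missing}

\subsection{Proof of Lemma~\ref{lem:divide}}

For $y\in R$ and $w\in\mathbb R^d$ put
\[
B(y,w)=g(y)-w\cdot y-\min_{u\in R}\,(g(u)-w\cdot u)\ \ge0 .
\]
This function is convex in each argument. If $w$ is the slope of an affine piece $\ell$ of $g$, then $B(\cdot,w)=g-\ell$.

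\emph{Selecting the pieces.} Scan the pieces of $g$ whose closed, full-dimensional cells meet $U$. A selected piece $\ell_j$ with slope $w_j$ defines the body $\Sigma_j$, which meets $U$, and a norm on slopes,
\[
|w|_j=\osc_{\Sigma_j}(y\mapsto w\cdot y)/\lambda .
\]
Select the current piece if its slope $w$ has $|w-w_i|_i>1/10$ for all previously selected $i$. In the end, each scanned slope has $|w-w_j|_j\le1/10$ for some $j$. Fix $y_j$ with $B(y_j,w_j)=0$.

\emph{Bounded overlap.} Let $t_0=1/(2d+2)$ and $K=2+2/t_0$. Suppose $y\in\Sigma_i^{t_0}\cap\Sigma_j^{t_0}$. The affine function $B(\cdot,w_i)-B(\cdot,w_j)$ is at least $-\lambda$ on $\Sigma_j$ and at most $\lambda$ at $y$. By (G2), $|w_i-w_j|_j\le2/t_0$, and so $B(\cdot,w_i)\le K\lambda$ on $\Sigma_j$. By convexity, $y_i+(\Sigma_j-y_i)/K\subseteq\Sigma_i$. Hence $|\cdot|_j\le K|\cdot|_i$, and the same holds with $i$ and $j$ exchanged.

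Consider all $i$ with $y\in\Sigma_i^{t_0}$, and fix one of their norms. In that norm their slopes lie in a ball of radius $2/t_0$ and are pairwise at least $1/(10K)$ apart. So there are $O(1)$ of them. With (G1),
\begin{equation}\label{eq:overlap}
\sum_j\vol\Sigma_j\le2^d\sum_j\vol\Sigma_j^{t_0}=O(1)\cdot\vol\bigcup_j\Sigma_j^\theta .
\end{equation}

\emph{The sets.} For a radius $r\in[\frac15,\frac25]$ chosen below, define the disjoint open sets
\[
\Omega_j=\{w:\ |w-w_j|_j<r,\ \ |w-w_i|_i>r\text{ for all }i<j\},
\]
and let $\beta_j(y)=\min_{w\notin\Omega_j}B(y,w)$. This is the minimum of polynomially many linear programs in fixed dimension, so it is attained and is a computable piecewise linear function. Put
\[
V_j=\{y\in S_j:\beta_j(y)>24\lambda^2\},\qquad U_j=\{y\in S_j^{3\theta}:\beta_j(y)>80\lambda^2/\theta\}.
\]

\emph{Property (a).} Let $y\in X\cap U_j$ and $y'\in X^\theta$. For each $w$, the function $B(\cdot,w)$ is within $8\lambda^2$ of an affine function $\varphi$ on $X$. Then $\varphi\ge-8\lambda^2$ on $X$, so (G2) gives $\osc_X\varphi\le(B(y',w)+16\lambda^2)/\theta$. Hence
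\[
B(y,w)\le2\,(B(y',w)+16\lambda^2)/\theta .
\]
For $w\notin\Omega_j$ the left side exceeds $80\lambda^2/\theta$. So $B(y',w)>24\lambda^2$, and $y'\in V_j$.

\emph{Property (b).} Let $w$ be a subgradient of $g$ at the midpoint of $y$ and $y'$. The expression in (b) equals $B(y,w)+B(y',w)$, and $w$ lies outside at least one of $\Omega_i$ and $\Omega_j$.

\emph{Property (c).} Let $\partial(y)=\{w:B(y,w)\le80\lambda^2/\theta\}$, a convex set. We first show that
\begin{equation}\label{eq:inside}
\text{if some $w\in\partial(y)$ has $|w-w_j|_j\le r$, then }y\in\Sigma_j .
\end{equation}
If $y\notin\Sigma_j$, some $u\in[y_j,y]$ has $B(u,w_j)=\lambda$. Since $u,y_j\in\Sigma_j$, we get $B(u,w)\ge B(y_j,w)+(1-r)\lambda$. This exceeds both $B(y_j,w)$ and $B(y,w)$, contradicting convexity.

Call $y\in\Sigma_j$ \emph{bad for $j$} if $y\notin\Sigma_j^{6\theta}$, or if $\partial(y)$ meets the sphere $|w-w_j|_j=r$. Suppose $y\in U$ is bad for no index. Let $w\in\partial(y)$ be the slope of a cell containing $y$, and let $j$ be the least index with $|w-w_j|_j\le r$. By \eqref{eq:inside}, $y\in\Sigma_j$, and $\partial(y)$ meets none of the spheres. As $\partial(y)$ is connected, it lies in $\Omega_j$. Also $y\in\Sigma_j^{6\theta}\subseteq S_j^{3\theta}$. Hence $y\in U_j$.

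It remains to bound the volume of the points bad for $j$. By (G1), $\vol(\Sigma_j\setminus\Sigma_j^{6\theta})=O(\theta)\vol\Sigma_j$. Use the basis (G3) for $\Sigma_j$, let $s=\theta^2$, and for $y\in\Sigma_j^{6\theta}$ put
\[
\Delta_k(y)=g(y+se_k)+g(y-se_k)-2g(y).
\]
Every $w\in\partial(y)$ satisfies $g(y\pm se_k)\ge g(y)\pm s\,w\cdot e_k-80\lambda^2/\theta$. So any $w,w'\in\partial(y)$ satisfy
\[
|(w-w')\cdot e_k|\le(\Delta_k(y)+160\lambda^2/\theta)/s .
\]
The function $g-\ell_j$ has the same second differences as $g$, and is $(\lambda/\theta)$-Lipschitz on $\Sigma_j^\theta$ in $\|\cdot\|_{\Sigma_j}$. Along a chord of $\Sigma_j^{6\theta}$ parallel to $e_k$, the integral of $\Delta_k$ telescopes to two end terms, each at most $s^2\lambda/\theta$ in absolute value. Integrating over all chords and using (G3), the diameter of $\partial(y)$ in $|\cdot|_j$ satisfies
\[
\int_{\Sigma_j^{6\theta}}\operatorname{diam}_j\partial(y)\,dy=O\Big(\frac s\theta+\frac{\lambda}{\theta s}\Big)\vol\Sigma_j=O(\theta)\vol\Sigma_j .
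\]
Choose $r$ uniformly among the multiples of $\theta$ in $[\frac15,\frac25]$. The $j$th sphere meets $\partial(y)$ with probability $O(\operatorname{diam}_j\partial(y)+\theta)$. So the expected total volume of bad points is $O(\theta)\sum_j\vol\Sigma_j$. By \eqref{eq:overlap}, some $r$ satisfies (c), and we find it by trying all values. \qed

\subsection{Encoding Lengths}\label{sec:bits}

We specify the choices of $S_j$ and $\tilde\ell_j$ left open in Lemma~\ref{lem:round}, working in the original units. By \eqref{eq:norms}, every unit ball $S-S$ in the $T$ rounds contains a cube of side $\lambda^{2T}r$. Every $\Lambda$ lies between $\lambda^T/4$ and $H$. In one round the slope of $\ell$ changes by $O(\Lambda/(\lambda\theta))$ in the dual of $\|\cdot\|_S$. So all these quantities are bounded by $2^{\poly}$, and all the required precisions are at least $2^{-\poly}$. Fix a sufficiently large polynomially bounded integer $J$ for the whole run.

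Take a $(\theta/4)$-net of $\Sigma_j^{5\theta/2}$ in $\|\cdot\|_{\Sigma_j}$, with $O(\theta^{-d})$ points. Round each point to $2^{-J}\mathbb Z^d$, which moves it by at most $\theta/4$, and let $S_j$ be the convex hull. Then $S_j\subseteq\Sigma_j^{2\theta}$. With $E=\frac\theta2(\Sigma_j-\Sigma_j)$ we have
\[
\Sigma_j^{3\theta}+E\subseteq\Sigma_j^{5\theta/2}\subseteq S_j+E ,
\]
and comparing support functions gives $\Sigma_j^{3\theta}\subseteq S_j$. Obtain $\tilde\ell_j$ by rounding the coefficients of $\ell_j$ to multiples of $2^{-J}$.

All windows now have encoding length bounded by one polynomial. In each round, the lattice, the function $g$, and the sets $U_j$, $V_j$ and $\D_{j,v}$ arise from the current window and the input by a bounded number of geometric constructions. The old sets and lists only determine which lattice points and pieces are used. The new index is derived from the previous covering lists alone. Hence encoding lengths do not accumulate over the rounds.

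\section{Hardness of Approximation}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
We adapt the two-chore reduction of \cite{KMT}. Under the Exponential Time Hypothesis, \textsc{Partition} on $k$ numbers cannot be solved in time $2^{o(k)}$ times a polynomial in the input length \cite{JLL}.

Given positive integers $e_1,\dots,e_k$ with sum $2s$, let $K=n(s+1)$. The $n$ identical agents have $2k$ \emph{heavy} goods: one of value $K+e_j$ for each $j$, and $k$ of value $K$. They also have $n-2$ \emph{light} goods of value $K/n$, and two chores of value $-(kK+s)+\frac12$. Then $K/3\le v(\M)<K$ and $v^-\le4kK$, so \eqref{eq:tau} holds with $\tau=1/(12k)$.

Suppose an equal partition exists. Pad each side to $k$ heavy goods and add a chore to it. Make the light goods singletons. All bundles are then positive, so $\mu>0$. Since $\alpha^*=1$, an $(\alpha^*-\eps)$-\MMS{} allocation also has only positive bundles.

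Conversely, suppose all bundles of an allocation are positive. A bundle without a chore contains no heavy good, since $v(\M)<K$, so it contains a light good. There are at least $n-2$ such bundles, and therefore exactly $n-2$. The other two bundles each contain one chore and no light good. By integrality each has heavy goods worth exactly $kK+s$. Since $s<K$, the numbers $e_j$ in each sum to $s$. So a running time of $2^{o(1/\tau)}\poly(|I|)$ would contradict the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
We reduce from \textsc{Exact Cover by 3-Sets} \cite{GJ}, with $3k$ elements and sets $C_1,\dots,C_n$, where $n\ge k$. Fix a rational $\nu<1$ with $3\nu(1-\eps)>2$. The items are the elements and $n-k$ large goods. Agent $i$ values each large good at $3$, each element of $C_i$ at $1$, and every other element at $\nu$. Thus $3\nu\le\mu_i\le3$.

If an exact cover exists, some allocation gives everyone $3$, so $\alpha^*=1$. An $(\alpha^*-\eps)$-\MMS{} allocation then gives everyone more than $2$, which requires a large good or three elements. By counting, each bundle is exactly one large good or exactly three elements, and so is worth at most $3$. If the allocation is also \PO, every agent must get exactly $3$. The bundles of elements are then sets $C_i$ forming an exact cover, which we can check.
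\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(c)]
Bin packing with sizes in unary is W[1]-hard when parameterized by the number $n$ of bins \cite{JKMS}. Treat the sizes as the costs of chores for $n$ identical agents. If the capacity is $C$, let $\eps=1/(C+2)$. If a packing exists, every bundle of a $(1-\eps)$-\MMS{} allocation costs at most $C/(1-\eps)<C+1$. The allocation is then itself a packing.
\end{proof}

\section{Detailed Related Work}\label{sec:related}

\textbf{\MMS{} for a mixed manna.} The closest work is \cite{KMT}, which introduced the problem and condition \eqref{eq:tau}. In \cite{KMT2} the same authors give a PTAS for one agent's share, provided its absolute value is at least a constant fraction of her total for the goods or for the chores.

\medskip\noindent\textbf{\MMS{} for goods or chores.} Aziz et al.\ \cite{ARSW} give a PTAS for the best attainable factor when $n$ is fixed. For goods, a factor $7/9$ is always attainable \cite{HZ}. Feige and Grinberg \cite{FG} and Lin et al.\ \cite{LLTWZ} recently proved that the attainable factor tends to $1$ as $n$ grows; the latter also treat chores and give polynomial-time algorithms. These results concern fairness alone, and Theorem~\ref{thm:hard}(b) shows that such near-optimal factors become NP-hard to reach once \PO{} is required. Gupta and Seetharaman \cite{GS} show that deciding whether $\alpha^*=1$ is $\Delta_2^P$-complete for five agents, and rule out an FPTAS for the optimal ratio when $n$ is unbounded.

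\medskip\noindent\textbf{Fairness with efficiency.} For fixed $n$, a \PO{} allocation that is at least as good for everyone as a given allocation can be found in pseudo-polynomial time \cite{ABLLM}. Theorem~\ref{thm:path} makes this fully polynomial if each agent may lose $\eps(v_i^++v_i^-)$, with no need for \eqref{eq:tau}. Exact \PO{} has been combined with proportionality up to one item \cite{AMS}, and with \MMS{} for special classes of valuations \cite{EPS}. Nguyen and Rothe \cite{NR} approximate the trade-off between max-min fairness and total welfare.

\medskip\noindent\textbf{Multiobjective optimization.} Approximate Pareto sets were studied systematically in \cite{PY}. The variants in \cite{HBRTV,BHRTV} lose nothing in some of the objectives, which does not by itself make the returned solutions undominated. Smoothed analysis \cite{BV} obtains exact optima after a random perturbation of the coefficients. In Theorem~\ref{thm:tight} the coefficients are arbitrary, and only the target position moves.

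\medskip\noindent\textbf{Sources of the techniques.} The passage from approximate convexity to a convex envelope in Lemma~\ref{lem:ceiling} follows Hyers and Ulam \cite{HU}. Lemma~\ref{lem:divide} combines a packing argument in the style of economic cap coverings \cite{BL} with ball carving at a random radius \cite{CKR}. Recording the difference of a prefix and a suffix is analogous to Minty's parametrization of monotone sets \cite{Min}.

\end{document}
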